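\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\uRep{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title{A Short Construction of the Modified Trace on Deligne's Category $\uRep(S_t)$}
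\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comes and Kujawa found an ambidextrous trace on each exterior power of the generating object of Deligne's category $\uRep(S_t)$, and deduced that the negligible objects carry a nonzero modified trace when $t$ is a nonnegative integer. We show that, over the polynomial ring in the parameter, their functional is the categorical trace divided by a binomial coefficient. Their theorem follows in a few lines. We also give a formula for the modified trace of any negligible object which needs no lifting of idempotents, and include a direct proof of uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Throughout, $F$ is a field of characteristic zero and $t$ is an element of $F$. Deligne's category $\uRep(S_t)$ is built from partition diagrams and plays the role of the representation category of a symmetric group on $t$ letters \cite{Del}. When $t\in\Z_{\geq0}$ it has nonzero \emph{negligible} objects, on whose endomorphisms the categorical trace vanishes. The modified traces of Geer, Kujawa, and Patureau-Mirand \cite{GKP1} are a substitute for the categorical trace on such objects.

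Let $M_n$ be the $n$th exterior power of the generating object. The main theorem of Comes and Kujawa \cite[Theorem 5.9]{CK} says that an explicit functional $\mt_n$ on $\End(M_n)$ is an ambidextrous trace for every $t\in F$ and $n>0$. They conclude that for $t\in\Z_{\geq0}$ the negligible objects, which form the only proper ideal, carry a nonzero trace \cite[Corollary 5.10]{CK}. Their proof of the theorem is a case analysis of partition diagrams on $2n$ strands. The corollary draws in addition on an extension theorem from \cite{GKP1}, the block theory of \cite{CO1}, and the classification of tensor ideals in \cite{CO2}.

\subsection{} Our proof of the theorem (Theorem~\ref{T:ambi}) runs as follows. Replace $t$ by an indeterminate $T$. The algebra $\End(M_n)$ has a basis of two elements, and $\mt_n$ is defined to be $1$ on both. Both turn out to have categorical trace $\binom{T}{n}$, so
\[
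\tr=\binom{T}{n}\,\mt_n .
\]
The categorical trace is always ambidextrous. Now cancel $\binom{T}{n}$ and put $T=t$. No diagram on $2n$ strands has to be examined.

The trace on the whole ideal is nearly as quick (Theorem~\ref{T:exist}). If a negligible object $V$ is the image of an idempotent $e$, we set
\[
\mt_V(f)=\frac{d}{dT}\tr(\tilde e\tilde f)\Big|_{T=t},
\]
where $\tilde e$ and $\tilde f$ are \emph{arbitrary} lifts to $F[T]$. In Theorem~\ref{T:unique} we check that the ideal is unique and that its trace is unique up to a scalar. That result is not used in either existence proof. All three proofs rely only on the definition of $\uRep(S_t)$ and the formal properties of duals and traces.

\subsection{} The closest earlier work, and the shortest existence proof previously known to us, is that of Heidersdorf and Wenzl \cite[Theorems 1.1 and 1.2, Corollary 1.4]{HW}. They lift a category to a local ring and divide the categorical trace by a power of a generator of the maximal ideal. We owe to them the principle of deforming and then renormalizing, an earlier form of which was used for Lie superalgebras by Geer and Patureau-Mirand \cite{GP}. As Heidersdorf and Wenzl point out, the work in their method lies in lifting the category. For $\uRep(S_t)$ one must complete $F[T]$ at $t$ and lift every idempotent, a step for which they refer to a companion paper. We remove this step. The idempotent defining $M_n$ does not depend on $t$, and in the formula for $\mt_V$ the lift $\tilde e$ need not be idempotent at all. The identity $\tr=\binom Tn\mt_n$ also gives the explicit statement of \cite{CK}, for all $t$ and $n$, which the general theorem of \cite{HW} does not address.

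We claim no new idea for uniqueness. The classification of ideals is due to Comes and Ostrik \cite[Theorem 3.15]{CO2}, and we use the objects $\Delta_k$ studied there. Detecting ideals by morphisms to or from the unit is the method of Coulembier \cite{Cou}, which Entova-Aizenbud and Heidersdorf \cite{EH} apply to all oligomorphic permutation categories. The computation showing that the trace is unique is adapted from \cite[Section 4.3]{GKP2}.

\section{Ribbon Categories and Modified Traces}

\subsection{Categorical Traces} Let $\cat$ be a ribbon category, linear over the commutative ring $K=\End(\unit)$; see \cite[Chapter XIV]{Kas}. We denote the duality morphisms by
\begin{align*}
\coev_V&:\unit\to V\otimes V^*, & \ev_V&:V^*\otimes V\to\unit,\\
\coev'_V&:\unit\to V^*\otimes V, & \ev'_V&:V\otimes V^*\to\unit.
\end{align*}
The categorical trace of $f\in\End(V)$ is $\tr(f)=\ev'_V(f\otimes\Id)\coev_V\in K$. The partial traces of $h\in\End(V\otimes W)$ are
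\begin{align*}
\tr_L(h)&=(\ev_V\otimes\Id)(\Id\otimes h)(\coev'_V\otimes\Id)\in\End(W),\\
\tr_R(h)&=(\Id\otimes\ev'_W)(h\otimes\Id)(\Id\otimes\coev_W)\in\End(V).
\end{align*}
We will use the standard identities
\begin{gather}
\tr(fg)=\tr(gf),\label{E:cyc}\\
\tr(\tr_L(h))=\tr(h)=\tr(\tr_R(h)),\label{E:LR}\\
\tr_R((a\otimes\Id)h)=a\tr_R(h).\label{E:pull}
\end{gather}

\subsection{Ideals and Their Traces} The terminology is that of \cite{GKP1}. An \emph{ideal} is a full subcategory closed under retracts and under tensoring with arbitrary objects. It is \emph{proper} if it is neither zero nor all of $\cat$.

\begin{definition}\label{D:trace}
A \emph{trace} on an ideal $\J$ consists of linear maps $\mt_V:\End(V)\to K$, one for each $V\in\J$, such that
\begin{enumerate}
\item $\mt_{U\otimes W}(f)=\mt_U(\tr_R(f))$ for $U\in\J$, $W\in\cat$, and $f\in\End(U\otimes W)$;
\item $\mt_U(fg)=\mt_V(gf)$ for $U,V\in\J$, $f:V\to U$, and $g:U\to V$.
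\end{enumerate}
An \emph{ambidextrous trace} on an object $M$ is a linear map $\End(M)\to K$ which vanishes on $\tr_L(h)-\tr_R(h)$ for every $h\in\End(M\otimes M)$.
\end{definition}

An object $V$ is \emph{negligible} if $\tr$ vanishes on $\End(V)$. By \eqref{E:cyc} and \eqref{E:LR} the negligible objects form an ideal $\ideal$. It does not contain $\unit$. By \eqref{E:cyc}, if $f:X\to Y$ factors through a negligible object, then $\tr(fg)=0$ for every $g:Y\to X$.

\section{Deligne's Category and Its Parameter}

We recall the construction from \cite{Del} and \cite[Section 2]{CO1}. Let $(K,z)$ be either $(F,t)$ or $(F[T],T)$. There is an object $[n]$ for each $n\geq0$. The $K$-module $\Hom([m],[n])$ is free on the \emph{diagrams}, that is, the set partitions of the top vertices $1,\dots,m$ together with the bottom vertices $1',\dots,n'$. To form $\mu\pi$, stack $\pi$ above $\mu$, merge parts which meet, and erase the middle row, multiplying by $z$ for each part which disappears. The tensor product is juxtaposition, and $\unit=[0]$. A permutation $\sigma\in S_n$ is identified with the diagram whose parts are $\{i,\sigma(i)'\}$. Permutations give a symmetric braiding, the twist is trivial, and cups and caps make $[n]$ its own dual. For a diagram $\pi\in\End([n])$ we have
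\begin{equation}\label{E:close}
\tr(\pi)=z^{c(\pi)},
\end{equation}
where $c(\pi)$ is the number of connected components after each $i$ is identified with $i'$.

Adjoining finite direct sums gives a ribbon category $\A_z$. Its Karoubian envelope has as objects the pairs $(A,e)$ with $e\in\End_{\A_z}(A)$ idempotent, and
\[
\Hom((A,e),(B,p))=p\Hom_{\A_z}(A,B)\,e.
\]
The trace and partial traces of a morphism in the envelope are those of the underlying morphism of $\A_z$. By definition, $\uRep(S_t)$ is the Karoubian envelope of $\A_t$.

Setting $T=t$ defines a functor $\A_T\to\A_t$ which respects tensor products, traces, and partial traces. A \emph{lift} of a morphism $f$ of $\A_t$ is any preimage $\tilde f$. Lifts exist, and any two differ by a multiple of $T-t$.

\section{An ambidextrous trace on the exterior powers}

In this section $t\in F$ and $n>0$ are arbitrary.

\subsection{The Object $M_n$} Let $M_n=([n],s)$, where
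\[
s=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma .
\]
This makes sense over both $F$ and $F[T]$, and $\sigma s=s\sigma=\sgn(\sigma)s$. Let $x$ be the identity diagram with its part $\{n,n'\}$ split into two singletons. (In \cite{CK} these elements are called $s_n$ and $x_n$.) The following lemma, \cite[Corollary 5.4]{CK}, is needed to state the theorem, and we repeat its short proof.

\begin{lemma}\label{L:basis}
Over $F$ and over $F[T]$, the elements $s$ and $sxs$ form a basis of $\End(M_n)$.
\end{lemma}

\begin{proof}
The elements $s\pi s$, with $\pi$ a diagram, span. If two vertices in one row of $\pi$ lie in the same part, or are both singletons, then transposing them fixes $\pi$, and so $s\pi s=-s\pi s=0$. Any other diagram is a permutation or has the form $\sigma x\rho$ with $\sigma,\rho\in S_n$, and then $s\pi s$ is $\pm s$ or $\pm sxs$.

For independence, note that $s$ involves only permutations while $sxs$ involves none. Moreover $sxs\neq0$: the equality $\sigma x\rho=x$ forces $\rho=\sigma^{-1}$, so the coefficient of $x$ in $sxs$ is a positive rational number.
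\end{proof}

\begin{lemma}\label{L:binom}
Over $F[T]$ we have $\tr(sxs)=\tr(s)=\binom Tn$.
\end{lemma}

\begin{proof}
Identifying each $i$ with $i'$ turns $\sigma\in S_n$ into the graph with an edge from $i$ to $\sigma(i)$ for every $i$. This graph is a disjoint union of cycles. For $\sigma x$ we get the same graph with the edge from $n$ to $\sigma(n)$ deleted. A cycle stays connected when one edge is deleted,\footnote{This observation also occurs in the proof of \cite[Lemma 5.6]{CK}.} so $c(\sigma x)=c(\sigma)$. By \eqref{E:cyc} and \eqref{E:close},
\[
\tr(sxs)=\tr(sx)=\tr(s)=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)T^{c(\sigma)}=\frac{T(T-1)\cdots(T-n+1)}{n!}.
\]
The last equality is the usual induction. The letter $n$ is added to a permutation of $n-1$ letters either as a fixed point, contributing a factor $T$, or in one of $n-1$ positions in the existing cycles, each contributing a factor $-1$.
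\end{proof}

\subsection{The Functional $\mt_n$} In $\uRep(S_t)$, define the linear map $\mt_n:\End(M_n)\to F$ by
\[
\mt_n(s)=\mt_n(sxs)=1.
\]
We can now prove the main theorem of \cite{CK}.

\begin{theorem}\label{T:ambi}
For every $t\in F$ and $n>0$, the nonzero functional $\mt_n$ is an ambidextrous trace on the object $M_n$ of $\uRep(S_t)$.
\end{theorem}

\begin{proof}
Let $h\in\End(M_n\otimes M_n)$ and choose a lift $\tilde h$. Multiplying on both sides by $s\otimes s$, we may assume $\tilde h$ is an endomorphism of $M_n\otimes M_n$ over $F[T]$. By Lemma~\ref{L:basis},
\[
\tr_L(\tilde h)-\tr_R(\tilde h)=a\,s+b\,sxs
\]
for some $a,b\in F[T]$. Take the categorical trace. By \eqref{E:LR} and Lemma~\ref{L:binom} we get $0=(a+b)\binom Tn$, and hence $a+b=0$. Setting $T=t$ gives
\[
\mt_n\bigl(\tr_L(h)-\tr_R(h)\bigr)=a(t)+b(t)=0.\qedhere
\]
\end{proof}

\section{A trace on all negligible objects when $t\in\Z_{\geq0}$}

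From now on $t\in\Z_{\geq0}$, and $\ideal$ is the ideal of negligible objects of $\uRep(S_t)$.

\subsection{A Pairing} For an endomorphism $\varphi$ in $\A_T$, write $D(\varphi)=\frac{d}{dT}\tr(\varphi)\big|_{T=t}$. The next lemma is the familiar construction of the form on the first layer of a Jantzen filtration, applied to the trace pairing.

\begin{lemma}\label{L:pair}
Let $f:A\to B$ and $g:B\to A$ be morphisms of $\A_t$, each of which factors through an object of $\ideal$. Then
\[
\langle f,g\rangle:=D(\tilde f\tilde g)
\]
is independent of the lifts $\tilde f,\tilde g$, and $\langle f,g\rangle=\langle g,f\rangle$.
\end{lemma}

\begin{proof}
Adding $(T-t)\varphi$ to $\tilde f$ changes $D(\tilde f\tilde g)$ by $\tr(\varphi|_{T=t}\,g)$. This is zero because $g$ factors through a negligible object. The same argument applies to $\tilde g$. Symmetry follows from \eqref{E:cyc}.
\end{proof}

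\subsection{The Trace Function} For $V=(A,e)\in\ideal$ and $f\in\End(V)$, both $e$ and $f$ factor through $V$. We may therefore define a linear map $\mt_V:\End(V)\to F$ by
\[
\mt_V(f)=\langle e,f\rangle .
\]

\begin{theorem}\label{T:exist}
The family $\mt=\{\mt_V\}$ is a nonzero trace on $\ideal$. For every $n>t$ the object $M_n$ lies in $\ideal$, and
\[
\mt_{M_n}=\gamma_n\,\mt_n,\qquad\text{where}\quad \gamma_n=\frac1{n!}\prod_{0\leq j<n,\ j\neq t}(t-j)\neq0 .
\]
\end{theorem}

\begin{proof}
Let $U=(A,e)\in\ideal$, let $W=(B,p)$ be any object, and let $f\in\End(U\otimes W)$. Since $(\Id\otimes p)f=f$, the morphism $\tr_R((\Id\otimes\tilde p)\tilde f)$ is a lift of $\tr_R(f)$. By \eqref{E:LR} and \eqref{E:pull},
\[
\mt_{U\otimes W}(f)=D\bigl((\tilde e\otimes\tilde p)\tilde f\bigr)=D\bigl(\tilde e\,\tr_R((\Id\otimes\tilde p)\tilde f)\bigr)=\mt_U(\tr_R(f)).
\]

Next let $V\in\ideal$, $f:V\to U$, and $g:U\to V$. Since $\tilde f\tilde g$ lifts $fg$ and $\tilde e\tilde f$ lifts $f$,
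\[
\mt_U(fg)=D(\tilde e\tilde f\tilde g)=\langle f,g\rangle .
\]
In the same way $\mt_V(gf)=\langle g,f\rangle$, and the two agree. Thus $\mt$ is a trace.

Finally let $n>t$. Then $\binom tn=0$, so $M_n$ is negligible by Lemmas~\ref{L:basis} and~\ref{L:binom}. Lift $s$ and $sxs$ to the elements of the same name over $F[T]$. By Lemma~\ref{L:binom}, $\mt_{M_n}$ takes both to the derivative of $\binom Tn$ at $t$, which is $\gamma_n$.
\end{proof}

\begin{example}
For $t=0$ the modified dimension of $M_n$ is $\mt_{M_n}(s)=(-1)^{n-1}/n$, in agreement with \cite[Section 4.2]{CK}.
\end{example}

\section{Uniqueness of the ideal and its trace}

Given morphisms $f$ and $g$ with the same target, we say $f$ \emph{factors through} $g$ if $f=gh$ for some $h$.

\subsection{The Objects $\Delta_k$} Let $b_{ij}\in\End([k])$ be the identity diagram with the parts $\{i,i'\}$ and $\{j,j'\}$ merged. The $b_{ij}$ are commuting idempotents, and
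\begin{equation}\label{E:trans}
b_{il}\,b_{jl}\,(1-b_{ij})=0.
\end{equation}
Put $e_k=\prod_{i<j}(1-b_{ij})$ and $\Delta_k=([k],e_k)$. Let $u_k:[k]\to\unit$ be the diagram whose parts are all singletons, and let $\epsilon_k=u_ke_k:\Delta_k\to\unit$. In particular $\epsilon_0=\Id_\unit$.

\begin{lemma}\label{L:Delta}
The following hold in $\uRep(S_t)$.
\begin{enumerate}
\item Each $[n]$ is isomorphic to a finite direct sum of objects $\Delta_k$.
\item $\Hom(\Delta_k,\unit)$ is spanned by $\epsilon_k$, and $\Hom(\unit,\Delta_k)$ by its mirror image $\eta_k$.
\item $\epsilon_{k+1}$ factors through $\epsilon_k$. If $k\neq t$, then $\epsilon_k$ also factors through $\epsilon_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $\Id_{[n]}=\prod_{i<j}\bigl(b_{ij}+(1-b_{ij})\bigr)$ into orthogonal idempotents. By \eqref{E:trans}, each nonzero term has the form
\[
y=\prod_{q(i)\neq q(j)}(1-b_{ij})\prod_{q(i)=q(j)}b_{ij}
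\]
for some surjection $q:\{1,\dots,n\}\to\{1,\dots,k\}$. Let $d:[k]\to[n]$ be the diagram joining $q(i)$ to $i'$ for each $i$, and let $m:[n]\to[k]$ be its mirror image. Then $md=\Id$, $dm=\prod_{q(i)=q(j)}b_{ij}$, and $b_{ij}d=d\,b_{q(i)q(j)}$. Hence $y=de_km$, and $([n],y)\cong\Delta_k$.

(2) A diagram $\pi:[k]\to\unit$ other than $u_k$ satisfies $\pi b_{ij}=\pi$ for some $i\neq j$, so $\pi e_k=0$. The second claim is symmetric.

(3) First, $\epsilon_{k+1}=\epsilon_k(e_k\otimes u_1)e_{k+1}$. Next, \eqref{E:trans} gives $e_{k+1}=(1-\sum_{i\leq k}b_{i,k+1})(e_k\otimes\Id)$. If $v:\unit\to[1]$ is the unique diagram, it follows that
\[
\epsilon_{k+1}\,e_{k+1}(e_k\otimes v)=u_{k+1}\Bigl(1-\sum_{i\leq k}b_{i,k+1}\Bigr)(\Id\otimes v)\,e_k=(t-k)\,\epsilon_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:factor}
Let $f:X\to\unit$ be a morphism of $\uRep(S_t)$. If $f\neq0$, then $\epsilon_{t+1}$ factors through $f$. If $X\in\ideal$, then $f$ factors through $\epsilon_{t+1}$.
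\end{proposition}

\begin{proof}
By Lemma~\ref{L:Delta}(1) we can write $\Id_X=\sum_r i_rp_r$ with $p_r:X\to\Delta_{k_r}$ and $i_r:\Delta_{k_r}\to X$. By part (2), $fi_r=a_r\epsilon_{k_r}$ for some $a_r\in F$. Thus $f=\sum_r a_r\epsilon_{k_r}p_r$, and $\epsilon_{k_r}$ factors through $f$ whenever $a_r\neq0$. By part (3), $\epsilon_{t+1}$ factors through every $\epsilon_k$. This proves the first claim.

Suppose $X\in\ideal$ and $a_r\neq0$. If $k_r\leq t$, then by part (3) $\epsilon_0=\Id_\unit$ factors through $\epsilon_{k_r}$, and so through $f$. This makes $\unit$ a retract of $X$, which is impossible. Hence $k_r>t$, and $\epsilon_{k_r}$ factors through $\epsilon_{t+1}$. Summing over $r$ proves the second claim.
\end{proof}

\subsection{The Uniqueness Theorem}

\begin{theorem}\label{T:unique}
For $t\in\Z_{\geq0}$, the ideal $\ideal$ is the only proper ideal of $\uRep(S_t)$, and every trace on $\ideal$ is a scalar multiple of $\mt$.
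\end{theorem}

\begin{proof}
The ideal $\ideal$ is proper, since it contains $M_{t+1}$ and not $\unit$. Let $\J$ be any proper ideal. If some $W\in\J$ had an endomorphism of nonzero categorical trace, then $\unit$ would be a retract of $W\otimes W^*$ and $\J$ would be the whole category. So $\J\subseteq\ideal$.

Fix a nonzero $W\in\J$ and put $P=W\otimes W^*$. Since $\ev'_W\neq0$, Proposition~\ref{P:factor} provides $h:\Delta_{t+1}\to P$ with $\epsilon_{t+1}=\ev'_Wh$. For each $V\in\ideal$ it also provides $g_V:V\otimes V^*\to\Delta_{t+1}$ with $\ev'_V=\epsilon_{t+1}g_V$. Thus
\[
\ev'_V=\ev'_W\,h\,g_V .
\]
It follows that $\Id_V=(\ev'_V\otimes\Id_V)(\Id_V\otimes\coev'_V)$ factors through the object $P\otimes V\in\J$. Hence $V\in\J$, and $\J=\ideal$.

Now let $\mt'$ be any trace on $\ideal$, let $V\in\ideal$, and let $f\in\End(V)$. Put $\hat f=(f\otimes\Id)\coev_V$. Straightening the strand shows that $\tr_R(\hat f\ev'_V)=f$. By Lemma~\ref{L:Delta}(2) we have $g_V\hat f=\lambda\eta_{t+1}$, with $\lambda\in F$ independent of $\mt'$. The two conditions of Definition~\ref{D:trace} give
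\[
\mt'_V(f)=\mt'_{V\otimes V^*}(\hat f\ev'_Wh\,g_V)=\mt'_P(h\,g_V\hat f\ev'_W)=\lambda\,\mt'_P(h\,\eta_{t+1}\ev'_W).
\]
So $\mt'$ is determined by its value on the single morphism $h\,\eta_{t+1}\ev'_W$. The space of traces on $\ideal$ therefore has dimension at most one, and by Theorem~\ref{T:exist} it is spanned by $\mt$.
\end{proof}

\end{document}
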